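\documentclass[10pt,3p]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\HPW}{{\bf (HPW)}_{x_0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{frontmatter}

\title{Rigidity of the sharp uncertainty principle on Riemannian manifolds:\\ a proof by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krist\'aly's results on the Heisenberg-Pauli-Weyl inequality with the Euclidean constant $\frac{n^2}{4}$ on a complete $n$-dimensional Riemannian manifold:
\begin{itemize}
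\item[(a)] On a {\it Cartan-Hadamard manifold} the inequality is true and its constant is optimal, but the constant is attained only on $\R^n$.
\item[(b)] Among manifolds with {\it non-negative Ricci curvature}, only $\R^n$ satisfies the inequality.
\end{itemize}
Both parts come from the same integration by parts along geodesics, and (b) needs a single test function. The proof starts from the Jacobi equation and shows directly that the exponential map is an isometry. It quotes no comparison or rigidity theorem.
\end{abstract}

\begin{keyword}
uncertainty principle \sep rigidity \sep Jacobi equation \sep cut locus
\MSC[2020] 53C21 \sep 53C24 \sep 26D10
\end{keyword}

\end{frontmatter}

\section{Introduction and main results}

A function of unit $L^2$-norm cannot concentrate near a point unless its gradient is large. In $\R^n$ this is expressed by the Heisenberg-Pauli-Weyl inequality (see Weyl \cite{Weyl})
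\[
\left(\int_{\R^n}|\nabla u|^2\dd x\right)\left(\int_{\R^n}|x|^2u^2\dd x\right)\geq\frac{n^2}{4}\left(\int_{\R^n}u^2\dd x\right)^2,
\]
which becomes an equality for the Gaussians $e^{-\lambda|x|^2}$, $\lambda>0$.

Riemannian versions were obtained by Erb \cite{Erb} and by Kombe and \"Ozaydin \cite{KO}. Krist\'aly \cite{K} determined how the sign of the curvature governs the validity of the inequality and the existence of extremals. His results were extended by Nguyen \cite{Nguyen} (Caffarelli-Kohn-Nirenberg inequalities), Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ} ($L^p$-versions), Huang, Krist\'aly and Zhao \cite{HKZ} and Li and Xia \cite{LX} (Finsler manifolds), and Han and Xu \cite{HX} (metric measure spaces).

The aim of this note is to give a simpler proof of the main result of \cite{K}, which consists of Theorems 1.1 and 1.2 there. The companion results of \cite{K} on other inequalities are not discussed.

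Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\geq2$ with volume element ${\rm d}V_g$. Given $x_0\in M$, we write $r=d(x_0,\cdot)$ and study the inequality
\[
\left(\int_M|\nabla u|^2\dd V_g\right)\left(\int_Mr^2u^2\dd V_g\right)\geq\frac{n^2}{4}\left(\int_Mu^2\dd V_g\right)^2,\quad u\in C_0^\infty(M).\tag*{$\HPW$}
\]
Let $\mathcal H$ be the space of all $u\in H^1_{\rm loc}(M)$ for which these three integrals are finite. An {\it extremal} is a function $u\in\mathcal H\setminus\{0\}$ giving equality.

\begin{theorem}\label{thm-1}{\rm [Non-positive curvature; \cite[Theorem 1.1]{K}]}
Suppose that $(M,g)$ is a Cartan-Hadamard manifold, that is, it is simply connected and its sectional curvature is non-positive.
\begin{itemize}
\item[\rm (i)] {\rm [Sharpness]} For each $x_0\in M$ the inequality $\HPW$ is true, and it becomes false if $\frac{n^2}{4}$ is replaced by a larger number.
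\item[\rm (ii)] {\rm [Extremals]} These three conditions are equivalent:
\begin{itemize}
\item[\rm (a)] for some $x_0\in M$, $\HPW$ has an extremal;
\item[\rm (b)] for each $x_0\in M$, $\HPW$ has a positive extremal;
\item[\rm (c)] there is an isometry from $\R^n$ onto $(M,g)$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
(a) In \cite{K} the extremal in (ii)(a) is assumed positive. This assumption was removed by Nguyen \cite{Nguyen}, whose work is the closest to our proof of Theorem \ref{thm-1}; in particular, the remainder term in \eqref{chain} below appears there. Optimality is proved by concentration at $x_0$, an idea of Aubin \cite{Aubin} that is also used in \cite{K}.

(b) What we simplify is the rigidity. In \cite{K} one derives $\Delta r^2=2n$, integrates an equation for the volume of balls about $x_0$, transfers the result to all other centres, and applies the equality case of the volume comparison theorem; an alternative through Alexandrov's rigidity of triangles is sketched there. Here these steps are replaced by the fact that a positive semidefinite matrix with zero trace is zero.
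\end{remark}

Under the opposite curvature bound, the inequality itself determines the manifold.

\begin{theorem}\label{thm-2}{\rm [Non-negative curvature; \cite[Theorem 1.2]{K}]}
If $(M,g)$ has non-negative Ricci curvature, these three conditions are equivalent:
\begin{itemize}
\item[\rm (a)] for some $x_0\in M$, $\HPW$ is true;
\item[\rm (b)] for each $x_0\in M$, $\HPW$ is true;
\item[\rm (c)] there is an isometry from $\R^n$ onto $(M,g)$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The proof in \cite{K} tests $\HPW$ with all the functions $e^{-\lambda r^2}$. This gives a differential inequality in $\lambda$, which is compared with its Euclidean counterpart by an asymptotic analysis as $\lambda\to\infty$. The layer cake formula then identifies the volumes of balls about $x_0$, and a change of centre and the equality case of the Bishop-Gromov theorem finish the argument. Han and Xu \cite{HX} identify these volumes by the same scheme. We test with $e^{-r^2/4}$ alone and integrate by parts once. No parameter, asymptotic analysis or volume of a ball enters this argument.

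(b) Transplanting a model extremal and integrating by parts up to the cut locus is the method of Cheng's eigenvalue comparison theorem \cite{Cheng}; we apply it to the Gaussian. A related integration by parts was used by Mai and Ou \cite{MO} for an uncertainty principle on shrinking Ricci solitons, where the smooth soliton potential takes the place of $r^2/4$.
\end{remark}

{\it Plan of the paper.} Section \ref{sec-2} derives the one geometric lemma we need from the Jacobi equation. Section \ref{sec-3} proves the two theorems.

\section{Preliminaries}\label{sec-2}

Fix $x_0\in M$, identify $T_{x_0}M$ with $\R^n$ by an orthonormal basis, and write $\exp=\exp_{x_0}$. For $\theta\in\Sph$ put
\[
\gamma_\theta(t)=\exp(t\theta),\qquad c(\theta)=\sup\{t>0:r(\gamma_\theta(t))=t\}\in(0,\infty].
\]
We use two textbook facts; see Lee \cite[Chapters 6, 10 and 12]{Lee}.

{\it Polar coordinates.} The map $\exp$ is a diffeomorphism from the open set $\{t\theta:0\leq t<c(\theta)\}$ onto an open subset of $M$ whose complement has measure zero. For $0<t<c(\theta)$ we have $r=t$ and $\nabla r=\gamma_\theta'(t)$ at $\gamma_\theta(t)$. If $c\equiv\infty$, then $\exp$ is a diffeomorphism from $\R^n$ onto $M$; on a Cartan-Hadamard manifold, $c\equiv\infty$. Let $J>0$ be the Jacobian of $\exp$ on the above set, and let $J_\theta(t)=J(t\theta)$. Then $J(0)=1$, and for non-negative or integrable $f$,
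\begin{equation}\label{polar}
\int_Mf\dd V_g=\int_{\Sph}\int_0^{c(\theta)}f(\gamma_\theta(t))\,J_\theta(t)\,t^{n-1}\dd t\dd\theta.
\end{equation}

{\it The Jacobi equation.} Fix $\theta$ and transport the basis in parallel along $\gamma_\theta$. In this frame, let $A(t)$ be the matrix of $({\rm d}\exp)_{t\theta}$ and let $R(t)$ be the matrix of the curvature operator $w\mapsto{\rm Rm}(w,\gamma_\theta')\gamma_\theta'$. Then $A(0)=I$, and $J_\theta=\det A$ on $[0,c(\theta))$. The matrix $R$ is symmetric, has trace $\Ric(\gamma_\theta',\gamma_\theta')$, and is negative semidefinite if the sectional curvature is non-positive. The columns of $tA$ are Jacobi fields: $(tA)''+tRA=0$, or equivalently
\begin{equation}\label{jacobi}
(t^2A')'=-t^2RA.
\end{equation}

The next lemma is the classical pointwise estimate of G\"unther and Bishop (cf.\ Chavel \cite[Section III.4]{Chavel}). When the usual computation is written for $A$ instead of $tA$, it gives the equality case at once.

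\begin{lemma}\label{lem}{\rm [Monotonicity of the Jacobian]}
Let $\theta\in\Sph$. On the interval $(0,c(\theta))$ we have
\begin{itemize}
\item[\rm (a)] $J_\theta'\geq0$ if the sectional curvature is non-positive;
\item[\rm (b)] $J_\theta'\leq0$ if the Ricci curvature is non-negative.
\end{itemize}
In both cases, if $J_\theta'\equiv0$ on this interval, then $A\equiv I$ on it.
\end{lemma}

\begin{proof}
Put $B=A'A^{-1}$, so that $J_\theta'=J_\theta\tr B$. By \eqref{jacobi},
\[
(t^2A^TBA)'=(t^2A^TA')'=t^2\left(A'^{\,T}A'-A^TRA\right).
\]
The right-hand side is symmetric, so integration from $0$ shows that $B$ is symmetric. In case (a) the right-hand side is also positive semidefinite, hence so is $B$, and $\tr B\geq0$.

Equation \eqref{jacobi} also gives $(t^2B)'=-t^2(B^2+R)$. By symmetry, $\tr B^2$ is the sum $|B|^2$ of the squared entries of $B$. Thus in case (b),
\[
t^2\tr B(t)=-\int_0^ts^2\left(|B|^2+\Ric(\gamma_\theta',\gamma_\theta')\right)\dd s\leq0.
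\]
If $\tr B\equiv0$, then $B\equiv0$, by semidefiniteness in case (a) and by the last formula in case (b). Hence $A\equiv A(0)=I$.
\end{proof}

Finally, $C_0^\infty(M)$ is dense in $\mathcal H$ for the norm $\|u\|+\|ru\|+\|\nabla u\|$, where $\|\cdot\|$ is the $L^2$-norm. Indeed, the cutoffs $\chi_k=\min\{1,(2-r/k)_+\}$ have compact support by completeness and satisfy $|\nabla\chi_k|\leq1/k$. So $\chi_ku\to u$ in $\mathcal H$, and $\chi_ku$ can be mollified in finitely many charts. Consequently the quotient
\[
Q(u)=\frac{\|\nabla u\|^2\,\|ru\|^2}{\|u\|^4}
\]
has the same infimum on $C_0^\infty(M)\setminus\{0\}$ as on $\mathcal H\setminus\{0\}$.

\section{The uncertainty principle along geodesics}\label{sec-3}

For $\varphi\in C^1([0,\infty))$ and $0<b<c(\theta)$, an integration by parts gives
\begin{equation}\label{ibp}
\int_0^b(n\varphi+t\varphi')\,J_\theta\,t^{n-1}\dd t=b^n\varphi(b)J_\theta(b)-\int_0^b\varphi\,J_\theta'\,t^n\dd t.
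\end{equation}
Both theorems follow from this identity and Lemma \ref{lem}.

\subsection{Non-positive curvature: proof of Theorem \ref{thm-1}}

(i) Here $c\equiv\infty$. Define a continuous function $h$ on $M$ by $h(\gamma_\theta(t))=tJ_\theta'(t)/J_\theta(t)$. By Lemma \ref{lem}(a), $h\geq0$. For $u\in C_0^\infty(M)$, apply \eqref{ibp} with $\varphi=u^2\circ\gamma_\theta$ and $b$ large, and integrate over $\theta$. By \eqref{polar} and the Cauchy-Schwarz inequality,
\begin{equation}\label{chain}
n\|u\|^2+\int_Mhu^2\dd V_g\leq-2\int_M\langle\nabla u,ru\nabla r\rangle\dd V_g\leq2\|\nabla u\|\,\|ru\|,
\end{equation}
the first step being an equality for such $u$. By density and Fatou's lemma, \eqref{chain} holds for all $u\in\mathcal H$. Since $h\geq0$, this proves $\HPW$.

For optimality, let $\psi\not\equiv0$ be a compactly supported Lipschitz function on $[0,\infty)$. Under the substitution $x=\exp(\varepsilon v)$ the powers of $\varepsilon$ cancel, and
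\[
Q\big(\psi(r/\varepsilon)\big)=\frac{\displaystyle\int_{\R^n}\psi'(|v|)^2J(\varepsilon v)\dd v\int_{\R^n}|v|^2\psi(|v|)^2J(\varepsilon v)\dd v}{\displaystyle\left(\int_{\R^n}\psi(|v|)^2J(\varepsilon v)\dd v\right)^2}.
\]
As $\varepsilon\to0$, $J(\varepsilon v)\to1$ uniformly on compact sets, so this tends to the Euclidean quotient of $\psi(|v|)$. For the cut-off Gaussians $\chi_ke^{-|v|^2}$ the Euclidean quotient tends to $\frac{n^2}{4}$ as $k\to\infty$. Hence $\inf Q=\frac{n^2}{4}$.

(ii) The Gaussians give (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear. Assume (a), and let $u$ be an extremal. Then $n\|u\|^2=2\|\nabla u\|\,\|ru\|$, so $\int_Mhu^2\dd V_g=0$ and both steps of \eqref{chain} are equalities. Equality in the Cauchy-Schwarz inequality means that $\nabla u=-2\lambda ru\nabla r$ for a constant $\lambda$, that is, $\nabla(e^{\lambda r^2}u)=0$. Thus $u=Ce^{-\lambda r^2}$ with $C\neq0$, and therefore $h\equiv0$. By Lemma \ref{lem}, $A\equiv I$ for every $\theta$. So the diffeomorphism $\exp:\R^n\to M$ is an isometry. \hfill$\square$

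\subsection{Non-negative curvature: proof of Theorem \ref{thm-2}}

The Euclidean inequality gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear. Assume (a). By Lemma \ref{lem}(b) we have $J\leq1$, so $u=e^{-r^2/4}$ belongs to $\mathcal H$ by \eqref{polar}. Since $|\nabla u|=ru/2$ almost everywhere, the inequality $Q(u)\geq\frac{n^2}{4}$ reads $\|ru\|^2\geq n\|u\|^2$. Now use \eqref{polar}, and then \eqref{ibp} with $\varphi(t)=e^{-t^2/2}$ and $b\uparrow c(\theta)$. As $J_\theta'\leq0$, we obtain
\begin{equation}\label{key}
0\geq\int_M(n-r^2)e^{-r^2/2}\dd V_g=\int_{\Sph}\left(\lim_{b\uparrow c(\theta)}b^ne^{-b^2/2}J_\theta(b)+\int_0^{c(\theta)}t^ne^{-t^2/2}\,|J_\theta'(t)|\dd t\right)\dd\theta;
\end{equation}
the limit exists because $J_\theta$ is positive and non-increasing.

Both terms in the parentheses are non-negative, so both vanish for almost every $\theta$. For such $\theta$, the vanishing of the second term gives $J_\theta\equiv1$ and, by Lemma \ref{lem}, $A\equiv I$ on $[0,c(\theta))$. The vanishing of the first then forces $c(\theta)=\infty$. Hence, for a dense set of $v\in\R^n$,
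\[
r(\exp v)=|v|\qquad\text{and}\qquad({\rm d}\exp)_v\ \text{is a linear isometry}.
\]
By continuity both properties hold for all $v$. The first says that $c\equiv\infty$, so $\exp:\R^n\to M$ is a diffeomorphism. By the second it is an isometry. \hfill$\square$

\begin{remark}
The two terms in \eqref{key} measure the two ways in which $M$ can differ from $\R^n$. The integral detects curvature, and the boundary term detects the cut locus; on a flat cylinder only the boundary term survives. Note also that (a)$\Rightarrow$(c) used $\HPW$ for one function only, and the curvature hypothesis only in the form $\Ric(\nabla r,\nabla r)\geq0$ away from $x_0$ and its cut locus.
\end{remark}

\end{document}
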